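\documentclass[aps,pra,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Period, Dephasing and Population Inversion of the Quantum Newton Cradle\\ from the Many-Body Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the dynamics of two clouds of Lieb-Liniger bosons colliding in a harmonic trap, in the limit where their initial distance $v$ is large in oscillator units. The atom numbers and the ratio of the coupling $c$ to the collision velocity are fixed but arbitrary. No hydrodynamic assumption is made, and the error is controlled for any number of oscillations that is $o(v^4)$. We prove that the clouds stay compact throughout this time and oscillate at the frequency $1-2Nc/[\pi v(c^2+v^2)]$. The mean density is nevertheless not periodic. Its oscillation decays on a time of order $v^3$, with an envelope that we compute. The gas then reaches a nonthermal plateau whose local energy distribution is completely inverted. The clouds are protected by an approximate conservation law for the sum of the two-body scattering phases modulo $2\pi$, whose error does not grow with time.
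\end{abstract}
\maketitle

\section{Introduction}

Ultracold atoms make it possible to follow an isolated quantum system over very long times. In the quantum Newton cradle~\cite{Kinoshita}, two clouds of one-dimensional bosons collide again and again in a trap without thermalizing. The usual explanation is the integrability of the Lieb-Liniger model~\cite{LL}. The trap breaks integrability, however, so it is not clear how long the motion should last.

Peotta and Di Ventra~\cite{PD} simulated about three collisions of twenty atoms with the time-dependent density matrix renormalization group. They found nearly periodic motion, a period that depends nonmonotonically on the coupling, and an inverted local energy distribution during the collision. They asked whether the oscillation decays at finite coupling, as it does not for free or hard-core bosons.

Most later progress rests on generalized hydrodynamics (GHD)~\cite{GHD}. This theory resolves the shocks of conventional hydrodynamics~\cite{DDKY}, is well posed in the absence of a trap~\cite{HD}, and agrees with experiments~\cite{Exp}. The work closest to ours is that of Caux \textit{et al.}~\cite{Caux}, who solved GHD numerically for the cradle and observed a longer period and a slow deformation of the clouds. Later stages have been studied with classical hard rods, diffusive GHD and classical fields~\cite{Late}. Exact microscopic results cover two atoms~\cite{Busch}, hard-core bosons~\cite{TG} and the isochronous Calogero model~\cite{Sarkar}. Collisions of two boson pairs were studied in Ref.~\onlinecite{Holdaway}. We know of no controlled solution of the Lieb-Liniger cradle for general $N$ over a growing number of collisions.

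Here we give such a solution for well-separated clouds at fixed atom number. It yields the period in closed form. It shows that the oscillation does decay, which answers the question of Ref.~\onlinecite{PD} in this regime. It also shows that the clouds survive far beyond the decay time, so that the resulting state has a lasting population inversion.

Several ingredients are borrowed. Period shifts caused by scattering delays~\cite{Wigner} are familiar from trapped solitons~\cite{Martin}, and dephasing through an energy-dependent frequency is familiar from single-particle wave packets~\cite{Robinett}. We use Weinstein's averaging method~\cite{Weinstein}, developed for long times and for perturbed oscillators in Ref.~\onlinecite{Macia}, and Kato's smoothing method~\cite{Kato}. The averaging theorems for smooth perturbations do not apply here. Our perturbation has kinks, and the cradle orbit lies on the conical singularities of its average. These singularities turn out to be what holds each cloud together.

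\section{Model and methods}

\subsection{Lieb-Liniger model and quench}

We set $\hbar$, the mass and the trap frequency to one, so that
\begin{equation}
H=\frac12\sum_{j=1}^N(p_j^2+x_j^2)+c\sum_{i<j}\delta(x_i-x_j).
\end{equation}
A bosonic wavefunction is determined by its restriction to $\cC=\{x_1<\dots<x_N\}$. There the interaction is the boundary condition $(\partial_{j+1}-\partial_j)\psi=c\psi$ at $x_j=x_{j+1}$.

The clouds contain $N_1,N_2\ge1$ atoms, with $N=N_1+N_2$ and $\mu=N_1N_2/N$. Let $q_j=-N_2/N$ for $j\le N_1$ and $q_j=N_1/N$ otherwise. Let $\Phi$ be any normalized function on the set $\{y_1<\dots<y_{N_1},\ y_{N_1+1}<\dots<y_N\}$, extended by zero. We consider normalized initial states with
\begin{equation}\label{init}
\|\psi_v-\Phi(\,\cdot-vq)\|_{L^2(\cC)}\to0\qquad(v\to\infty).
\end{equation}
The clouds start a distance $v$ apart and collide with relative velocity $v$. The fluctuation of their initial distance is the random variable $\eta=q\cdot y/\mu$, where $y$ has density $|\Phi|^2$. We call the state \textit{regular} if $\Phi$ is smooth, with compact support in the above open set, and $\psi_v=\Phi(\,\cdot-vq)$. For even $N$, the double-well ground state used in Ref.~\onlinecite{PD} satisfies Eq.~\eqref{init} (Appendix~\ref{app:init}).

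We let $v\to\infty$ with $N_1$, $N_2$ and
\begin{equation}
\kappa=c/v\in(0,\infty)
\end{equation}
fixed. The phase $2\arctan\kappa$ of a collision between atoms of different clouds is thus arbitrary. Constants $C$ may depend on $N$, $\kappa$, $\Phi$ and the observable, but never on $v$ or $t$.

\subsection{Bethe transform}

In the proofs we measure positions and momenta in units of $v$. Then $p=-ih\nabla$ with $h=v^{-2}$, and the free oscillator is $H_0=(p^2+x^2)/2h$. We write $x_{ij}=x_i-x_j$, $p_{ij}=p_i-p_j$, $\langle x\rangle=1+|x|$ and
\begin{equation}
\Theta(p)=\sum_{i<j}\arctan\frac{p_j-p_i}{\kappa},\qquad M=e^{i\Theta(p)},\qquad K(u)=\frac{\kappa}{\kappa^2+u^2}.
\end{equation}
We use the orthogonality and completeness of the repulsive Bethe states on the line~\cite{Gaudin} in the following form. The map $T=\sqrt{N!}\,1_\cC M$ is unitary from the antisymmetric functions in $L^2(\mathbb R^N)$ onto $L^2(\cC)$, and it carries $p^2/2h$ into the untrapped Lieb-Liniger Hamiltonian. In particular, if $\cP$ is the antisymmetrizer,
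\begin{equation}\label{unit}
N!\,\cP M^*1_\cC M\cP=\cP .
\end{equation}

The trap can be transformed exactly. From $M^*xM=x-h\nabla\Theta$ we get
\[
M^*\frac{x^2}{2h}M=\frac{x^2}{2h}+\sum_{i<j}x_{ij}K(p_{ij})+h\Lambda,\qquad \Lambda=\tfrac12\left(|\nabla\Theta|^2+i\Delta\Theta\right).
\]
Write $x_{ij}=-|x_{ij}|+2(x_{ij})_+$. The first part gives a permutation-invariant operator, to which Eq.~\eqref{unit} applies. On antisymmetric Schwartz functions we obtain
\begin{gather}
T^*HT=H_0+W,\qquad W=w+h\,\cP R\cP,\qquad w=-\sum_{i<j}|x_{ij}|K(p_{ij}),\label{W}\\
R=N!\,M^*1_\cC M\Big[\frac2h\sum_{i<j}(x_{ij})_+K(p_{ij})+\Lambda\Big].\label{R}
\end{gather}
Appendix~\ref{app:walls} shows that $R$ is bounded uniformly in $h$ and that $\|W\varphi\|\le C\|\langle x\rangle\varphi\|$. The operator $W$ is symmetric, being a difference of symmetric operators. By the Kato-Rellich theorem, Eq.~\eqref{W} is therefore an identity of self-adjoint operators on the domain of $H_0$.

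From now on $H$ denotes $H_0+W$, and $\varphi(t)=e^{-itH}\varphi$. The inequality $\|x\varphi\|^2\le2h\langle\varphi,(H-W)\varphi\rangle$ gives
\begin{equation}\label{Wbound}
\langle\varphi,hH\varphi\rangle\le C\|\varphi\|^2\quad\Longrightarrow\quad\|W\varphi(t)\|\le C'\|\varphi\|\ \text{ for all }t .
\end{equation}

\subsection{Phase-space description}

Let $z_j=x_j+ip_j$ and $\cE=|z|^2/2$. The free motion is $z\mapsto e^{-it}z$. Its generator is $X=\{\cE,\cdot\}$, where $\{f,g\}=\nabla_pf\cdot\nabla_xg-\nabla_xf\cdot\nabla_pg$. We denote Weyl quantization by $\Op$ and use the standard calculus of smooth symbols~\cite{Zworski}, including the exact relation $i[H_0,\Op(a)]=\Op(Xa)$.

Let $(V\varphi)(z)=(2\pi h)^{-N/2}\langle z|\varphi\rangle$ be the coherent-state transform, an isometry into $L^2(\mathbb C^N)$. It satisfies
\begin{gather}
\Op(b)=V^*bV+O(h),\qquad (Ve^{itH_0}\varphi)(z)=e^{iNt/2}(V\varphi)(e^{-it}z),\label{V1}\\
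\|Vg-gV\|\le C\sqrt h,\qquad \|(\cE V-VhH_0)\varphi\|^2\le Ch^2\langle\varphi,H_0\varphi\rangle.\label{V2}
\end{gather}
Here $b$ is bounded with all its derivatives, and $g$ is a Lipschitz function of $x$ alone or of $p$ alone. The first bound in Eq.~\eqref{V2} holds because a coherent state has width $\sqrt h$. The second holds because, for a state with $n$ quanta, $\cE/h$ has a Gamma distribution with mean and variance $n+N$, and different $n$ remain orthogonal.

\section{Classical and quantum motion of the clouds}

\subsection{Solution of the dynamics}

Define a frequency and its derivative with respect to $v$ at fixed $c$,
\begin{equation}\label{Omega}
\Omega=1-\frac{2Nc}{\pi v(c^2+v^2)},\qquad \Omega'=\frac{2N\kappa(3+\kappa^2)}{\pi(1+\kappa^2)^2\,v^3}.
\end{equation}
Let $\theta_t=(\Omega+\Omega'\eta)t$, let $\mathbb E$ be the average over $\eta$, and let $\langle\cdot\rangle_t$ be the expectation in the exactly evolved bosonic state.

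\begin{theorem}
Let the initial state be regular, let $t\ge0$, and put $\varepsilon=v^{-1}+(t/v^4)^{1/3}$. Measure positions and momenta in units of $v$.

(i) For every symmetric function $b(x_1,\dots,x_N)$ that is bounded with all its derivatives,
\begin{equation}\label{main}
\big|\langle b\rangle_t-\mathbb E\,b(q\cos\theta_t)\big|\le C\varepsilon .
\end{equation}

(ii) Let $\mathcal W_t$ be the one-body Wigner function of the bosons, normalized to $N$. For every $b\in C_c^\infty(\mathbb C)$,
\begin{equation}\label{main2}
\int_t^{t+2\pi}\Big|\int b\,\mathcal W_{t'}-\sum_j\mathbb E\,b(q_je^{-i\theta_{t'}})\Big|\,dt'\le C\varepsilon .
\end{equation}

For any initial state obeying Eq.~\eqref{init}, both left-hand sides tend to zero uniformly in $0\le t\le t_v$, provided $t_v/v^4\to0$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Stability of the clouds}

The average of $-|x|K(p)$ over a circle of radius $r$ is
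\[
G(r)=-\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\kappa r\cos\alpha}{\kappa^2+r^2\sin^2\alpha}\,d\alpha=-\frac2\pi\arctan\frac r\kappa .
\]
The average of the function $w(z)$ over the free motion is therefore
\begin{equation}
F(z)=\sum_{i<j}G(|z_i-z_j|).
\end{equation}
Two freely oscillating atoms meet twice per period with relative velocity $|z_i-z_j|$. Thus $2\pi F$ is the total scattering phase per period, measured from its hard-core value. Let $U=e^{2\pi iH_0}e^{-2\pi iH}=(-1)^Ne^{-2\pi iH}$.

\begin{lemma}\label{floquet}
For every ball $\mathbb B$ centered at the origin, $\|1_{\mathbb B}(VU-e^{-2\pi iF}V)\|\le C\sqrt h$.
\end{lemma}
\begin{proof}
Applying Eq.~\eqref{V2} to $|x_{ij}|$ and then to $K(p_{ij})$ gives $\|1_{\mathbb B}(VW-w(z)V)\|\le C\sqrt h$. For normalized $\varphi$ in the domain of $H$, let $\Psi_t=Ve^{itH_0}\varphi(t)$. By Eq.~\eqref{V1}, $i\partial_t\Psi_t=w(e^{-it}z)\Psi_t+O(\sqrt h)$ in $L^2(\mathbb B)$. Integrate from $0$ to $2\pi$, using that $w(z)$ is real.
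\end{proof}

Since $U$ commutes exactly with $H$, the error in Lemma~\ref{floquet} does not accumulate. The value of $F$ modulo one is approximately conserved for all times.

The cradle orbit is the circle $\Gamma=\{e^{-i\theta}q\}$. On it $\cE=E_0:=\mu/2$ and $F=F_0:=N_1N_2G(1)$. Let $Z_c$ be the mean of all $z_j$, and let $Z$ be the mean over the second cloud minus the mean over the first. Let $\xi_j$ be $z_j$ minus the mean of its own cloud. Then
\begin{equation}\label{jacobi}
2\cE=N|Z_c|^2+\mu|Z|^2+|\xi|^2,\qquad\Gamma=\{Z_c=0,\ \xi=0,\ |Z|=1\}.
\end{equation}
The center-of-mass energy $H_c=\Op(N|Z_c|^2)/2h$ is conserved in a harmonic trap. It is unchanged by $T$, which involves only relative variables.

We call $\varphi$ \textit{$\delta$-sharp} if the three conserved norms
\begin{equation}\label{sharp}
\|(hH-E_0)\varphi\|,\qquad\|(U-e^{-2\pi iF_0})\varphi\|,\qquad\|(hH_c)^{1/2}\varphi\|
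\end{equation}
are at most $\delta\|\varphi\|$.

\begin{lemma}\label{confine}
There is a tube $\cU=\{\dist(z,\Gamma)<r_0\}$, independent of $h$, such that every $\delta$-sharp $\varphi$ with $\sqrt h\le\delta\le1$ obeys
\[
\|1_\cU\dist(z,\Gamma)\,V\varphi\|\le C\delta\|\varphi\| .
\]
\end{lemma}
\begin{proof}
Split $F=F_{\rm in}+F_{\rm out}$ into pairs in the same cloud and pairs in different clouds. The $\xi_j$ sum to zero in each cloud, and $G(0)=0$, $G'(0)<0$. Hence, near $\Gamma$,
\begin{equation}\label{Fsplit}
F_{\rm out}=N_1N_2G(|Z|)+O(|\xi|^2),\qquad F_{\rm in}\le-|\xi|/C .
\end{equation}
Together with Eq.~\eqref{jacobi} this gives
\[
|\xi|\le C\big(|F-F_0|+\big||Z|-1\big|+|\xi|^2\big),\qquad\big||Z|-1\big|\le C\big(|\cE-E_0|+|Z_c|^2+|\xi|^2\big).
\]
For small $r_0$ the quadratic terms can be absorbed, and $|F-F_0|<1/2$. On $\cU$ we then have
\[
\dist(z,\Gamma)\le C\big(|e^{-2\pi iF}-e^{-2\pi iF_0}|+|\cE-E_0|+|Z_c|\big).
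\]
Multiply by $|V\varphi|$ and take the norm. The first term is controlled by Lemma~\ref{floquet}, and the second by Eqs.~\eqref{Wbound} and~\eqref{V2}. For the third, $N\|Z_cV\varphi\|^2=\langle\varphi,(2hH_c+h)\varphi\rangle$.
\end{proof}

A sharp state thus has little weight in the outer part of the tube. This will suppress the flux of probability out of it.

\subsection{Phase of the oscillation}

Choose $r_0$ so small that the tubes around the distinct circles $\sigma\Gamma$, with $\sigma$ a permutation, are disjoint. Let $n_\Gamma$ be the number of these circles. Let $\chi\in C_c^\infty(\cU)$ be a function of $\dist(z,\Gamma)$, with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. For integer $k$ define
\[
a_k=\chi\,(Z/|Z|)^k,\qquad A_k=\Op(a_k),\qquad\nu(r)=NG'(r)/r,\qquad\hat\Omega=\Omega+\frac{h\nu'(1)}{\mu}(hH-E_0).
\]
Note that $\Omega=1+h\nu(1)$ and $\Omega'=\nu'(1)/v^3$.

Let $Q$ be the joint spectral projection on which the three commuting operators in Eq.~\eqref{sharp} have modulus at most $\delta$. Every vector in its range is $\delta$-sharp. Appendix~\ref{app:avg} proves the following estimate.

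\begin{lemma}\label{avg}
For $\sqrt h\le\delta\le1$ and $t\ge0$,
\[
\big\|e^{itH}QA_kQe^{-itH}-e^{-ik\hat\Omega t}QA_kQ\big\|\le C_k\,h(1+\delta^2t),
\]
where $C_k$ grows at most polynomially in $k$.
\end{lemma}

\begin{proof}[Proof of the theorem]
We may assume that $v$ is large and $\varepsilon\le1$.

\textit{Initial state.} Let $f_0$ be the rescaled regular initial state, and put $\varphi_0=\sqrt{N!}\,\cP f_0$. Since $|M-1|\le C|p|$ and $\|pf_0\|=O(\sqrt h)$, we have $T\varphi_0=f_0+O(\sqrt h)$. It therefore suffices to evolve $\varphi_0$.

The density $|V\varphi_0|^2$ has mean square distance $O(h)$ from the set of points $\sigma q$. The identity $hH_0-E_0=q\cdot(x-q)+(|x-q|^2+p^2)/2$ shows that the first norm in Eq.~\eqref{sharp} is $O(\sqrt h)$. So is the third, because $\sum_jq_j=0$. For the second, use Lemma~\ref{floquet} and the Lipschitz continuity of $F$ on $\mathbb B=\{\cE\le E_0+1\}$. Outside $\mathbb B$, both $V\varphi_0$ and $VU\varphi_0$ have norm $O(\sqrt h)$, by the energy bound and Eq.~\eqref{V2}. Hence $\varphi_0(t)$ is $C\sqrt h$-sharp for all $t$.

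\textit{Harmonics.} Choose $\delta=\sqrt h/\varepsilon$. Chebyshev's inequality gives $\|(1-Q)\varphi_0\|\le C\varepsilon$, and $h\delta^2t\le\varepsilon$.

Call $k$ admissible unless $N_1=N_2$ and $k$ is odd. The permutations preserving $\Gamma$ either fix $q$ or, when $N_1=N_2$, send it to $-q$. For admissible $k$ the permutation average of $a_k$ therefore equals $1/n_\Gamma$ at every $\sigma q$. It follows that $n_\Gamma\cP A_k\varphi_0=\varphi_0+O(\sqrt h)$. Lemma~\ref{avg} now gives
\begin{equation}\label{harm}
n_\Gamma\langle\varphi_0(t),A_k\varphi_0(t)\rangle=\langle\varphi_0,e^{-ik\hat\Omega t}\varphi_0\rangle+O(\varepsilon)=\mathbb E\,e^{-ik\theta_t}+O(\varepsilon),
\end{equation}
with constants polynomial in $k$. The last equality is a free-oscillator calculation, done in Appendix~\ref{app:init}. The case $k=0$ shows that the $n_\Gamma$ copies of $\chi$ capture all but $O(\varepsilon)$ of the density $|V\varphi_0(t)|^2$.

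\textit{General symbols.} Let $b(z)$ be symmetric and bounded with all its derivatives. Expand $b(e^{-i\theta}q)=\sum_kb_ke^{-ik\theta}$. Only admissible $k$ occur, and $b_k$ decays faster than any power. The function $\chi b-\sum_kb_ka_k$ vanishes on $\Gamma$, so by Lemma~\ref{confine} its integral against $|V\varphi_0(t)|^2$ is $O(\sqrt h)$. Equations~\eqref{V1} and~\eqref{harm} then yield
\begin{equation}\label{fermi}
\langle\varphi_0(t),\Op(b)\varphi_0(t)\rangle=n_\Gamma\!\int\chi b\,|V\varphi_0(t)|^2+O(\varepsilon)=\mathbb E\,b(e^{-i\theta_t}q)+O(\varepsilon).
\end{equation}

\textit{Return to bosons.} If $b$ depends only on $x$, then $bT-Tb=\sqrt{N!}\,1_\cC[b,M]=O(h)$. This proves (i).

The full bosonic wavefunction is $\sum_\sigma\sigma1_\cC M\varphi_0(t)$. For a one-body observable $B$, the commutator $[B,1_\cC M]$ is negligible in the sense of Appendix~\ref{app:walls}. The bosonic expectation of $B$ thus differs from Eq.~\eqref{fermi} by at most $C\|\ell\varphi_0(t)\|$, with the weight $\ell$ defined there. By Eq.~\eqref{smooth}, the integral of this error over a period is $O(\sqrt h)$. This proves (ii).

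Finally, the quantum expectations and their predicted values are continuous in the initial state, uniformly in $t$ and $v$. Regular profiles are dense, which gives the last statement.
\end{proof}

\subsection{Oscillation frequency shift and decay}

For $t\ll v^3$ the term $\Omega'\eta t$ is small, and collisions recur at intervals $\tau^*=\pi/\Omega$. Restore units, with trap frequency $\omega$, coupling $g_B$, initial distance $2D$ and $\tau=\pi/\omega$. To leading order,
\begin{equation}\label{period}
\frac{\tau^*-\tau}{\tau}=\frac{N\hbar}{2\pi m\omega D^2}\,\frac{\kappa}{1+\kappa^2},\qquad\kappa=\frac{g_B}{2\hbar\omega D}.
\end{equation}
The shift is positive, tends to zero for small and large $\kappa$, and has a single maximum at $g_B=2\hbar\omega D$. This is the nonmonotonic shape reported in Ref.~\onlinecite{PD}. It does not depend on how the $N$ atoms are divided between the clouds.

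For $t\sim v^3$ the $k$th harmonic of any observable in the theorem is multiplied by $\mathbb E\,e^{-ik\Omega'\eta t}$. For the double-well ground state with well frequency $\omega_0$, the variable $\eta$ is a centered Gaussian of variance $2/(N\omega_0)$. The lowest harmonic, $k=2$, then decays as $e^{-(t/t_d)^2}$. In oscillator units,
\begin{equation}\label{td}
t_d=\frac\pi4\sqrt{\frac{\omega_0}{N}}\;\frac{(1+\kappa^2)^2}{\kappa(3+\kappa^2)}\;v^3 .
\end{equation}
The oscillation therefore decays for every $0<\kappa<\infty$, although the state is pure and the trap is exactly harmonic.

The decay does not mean that the clouds merge. Apply Eq.~\eqref{main} to a nonnegative $b$ that vanishes on the configurations $\sigma q\cos\theta$ and equals one outside a small neighborhood of them. At any time $t\ll v^4$, with probability tending to one, a snapshot shows two groups of $N_1$ and $N_2$ atoms, each of width $o(v)$. Only the phase of their oscillation becomes uncertain.

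\section{Population inversion}

Since $\Phi$ is square integrable, $\eta$ has a probability density. By the Riemann-Lebesgue lemma, $\theta_t$ becomes uniform modulo $2\pi$ when $t/v^3\to\infty$. In the window $v^3\ll t\ll v^4$ the limits in the theorem are therefore independent of both $t$ and $\Phi$. For equal clouds, in oscillator units with $D=v/2$, the Wigner function and the density are
\begin{equation}\label{ring}
\mathcal W(x,p)\simeq\frac N\pi\,\delta(x^2+p^2-D^2),\qquad\rho(x)\simeq\frac{N}{\pi\sqrt{D^2-x^2}}\quad(|x|<D),
\end{equation}
in the coarse-grained sense of Eqs.~\eqref{main2} and~\eqref{main}.

Reference~\onlinecite{PD} defines the local energy distribution from $\mathcal W$ in the comoving frame. In Eq.~\eqref{ring} the mean velocity vanishes. All the weight at position $x$ sits at the energy $(D^2-x^2)/2$, and lower energies are empty. The inversion is complete and lasts throughout the window.

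That reference also suggested a link between the longevity of the cradle and the stability of negative-temperature states. Equations~\eqref{jacobi} and~\eqref{Fsplit} give a precise counterpart. At fixed $\cE$ and $Z_c=0$, the orbit $\Gamma$ is a strict local \textit{maximum} of $F$. The function $F$ has the form of a Hamiltonian for point vortices in the $(x,p)$ plane, so the clouds resemble Onsager's negative-temperature vortex clusters~\cite{Onsager}. This is only an analogy and is not used in the proof.

\section{Conclusions and perspectives}

We have derived the large-amplitude dynamics of the quantum Newton cradle from the $N$-body Schr\"odinger equation. The period shift~\eqref{period} becomes visible after about $v^2$ collisions. The mean density stops oscillating after about $v^3$ collisions. The clouds, and with them the inverted state~\eqref{ring}, survive for all times $o(v^4)$.

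The result has definite limits. Its constants are not uniform in $N$, so it does not cover the Euler-scale regime of Ref.~\onlinecite{Caux}, where $N/v^2$ stays finite. The overlapping clouds of Ref.~\onlinecite{PD} can be compared with it only qualitatively. Because $c=\kappa v$ grows, each cloud is internally close to the hard-core limit, although collisions between the clouds have arbitrary strength. Nothing is claimed for $t\gtrsim v^4$, where the discreteness of the spectrum may produce revivals. Estimates uniform in $N$, and the case of weakly interacting clouds, remain open.

\appendix

\section{Estimates near the collision planes}\label{app:walls}

\textit{Local operators.} Let $h\le1$. A \textit{weight} is a positive function with $\varrho(x)/\varrho(x')\le(1+|x-x'|/h)^n$ for some fixed $n$. An example is $\langle x\rangle$. An operator $B$ is \textit{local} if $\varrho B\varrho^{-1}$ is bounded uniformly in $h$ for every weight. Bounded functions of $x$ are local, and so are products of local operators.

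The operators $M$, $M^*$, $K(p_{ij})$, $\Lambda$ and $\langle x\rangle^n\Op(a)$, with $a\in C_c^\infty$, are local. So is $h^{-1}[B,g]$, for any of these $B$ and any Lipschitz function $g(x)$.

For $\Op(a)$ this follows from the rapid decay of its kernel on the scale $h$. The same argument covers one-body operators with compactly supported symbols. The other operators are sums of products of bounded convolutions $\int\hat f(s)e^{isp_{ij}}ds$, where $e^{isp_{ij}}$ translates by $\sqrt2h|s|$. For $K$ one has $\hat f=e^{-\kappa|s|}/2$, and $K'$ has an extra factor $s$. For the factors $(\kappa\pm iu)/\sqrt{\kappa^2+u^2}$ of $M$, the kernel $\hat f$ combines the Bessel functions $K_0(\kappa|s|)$ and $\sgn(s)K_1(\kappa|s|)$, as a principal value. In every case $|\hat f(s)|\le C|s|^{-1}e^{-\kappa|s|/2}$. In $\varrho B\varrho^{-1}-B$ and in $h^{-1}[B,g]$ the integrand gains a factor bounded by $C|s|(1+|s|)^n$, so the integral converges absolutely.

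In particular, $\|w\varphi\|\le C\|\langle x\rangle\varphi\|$.

\textit{Negligible operators.} Let $d(x)=\min_{i<j}|x_{ij}|/\sqrt2$ and define the weight
\[
\ell=\sqrt h+(1+d/h)^{-2}.
\]
An operator is \textit{negligible}, written $\mathcal N$, if it equals $\ell B\ell$ with $B$ uniformly bounded. This class contains all $O(h)$ operators. It is stable under multiplication by local operators and by $\cP$.

Let $S$ be $\cC$, a half-space $\{x_{ij}>0\}$, or the complement of either. Let $s(x)$ be the signed distance to $\partial S$, positive in $S$, so that $|s|\ge d$. For local $B$, the weight $(1+s_+/h)^3(1+s_-/h)^{-3}$ shows that
\[
(1+|s|/h)^3\,1_SB1_{S^c}\,(1+|s|/h)^3
\]
is uniformly bounded. Consequently
\begin{equation}\label{cross}
1_SB1_{S^c}\,g/h=\mathcal N\quad\text{if }|g(x)|\le C(h+|s|),\qquad[1_S,B]=\mathcal N .
\end{equation}

For $i<j$ we have $(x_{ij})_+\le\sqrt2\dist(x,\cC)$. Equation~\eqref{R} thus becomes $R=N!\,M^*1_\cC M\Lambda+\mathcal N$, which is bounded.

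Let $A=\Op(a)$ with $a\in C_c^\infty$. Its commutators with $M^*$ and $M\Lambda$ are $O(h)$, so $[R,A]=\mathcal N$. The same holds for the permutation average of $A$. Write $w=\sum_{i<j}\sgn(x_{ij})\beta_{ij}$ with $\beta_{ij}=-x_{ij}K(p_{ij})$. By Eq.~\eqref{cross}, $[\sgn(x_{ij}),A]\,x_{ij}=h\mathcal N$. Between antisymmetric functions we conclude that
\begin{equation}\label{comm}
i[W,A]=h\sum_{i<j}\sgn(x_{ij})\Op(\{\beta_{ij},a\})+h\mathcal N .
\end{equation}

\textit{Time spent near the planes.} If $\varphi$ is antisymmetric and satisfies the hypothesis of Eq.~\eqref{Wbound}, then for all $t$
\begin{equation}\label{smooth}
\int_t^{t+2\pi}\|\ell\varphi(t')\|^2dt'\le Ch\|\varphi\|^2 .
\end{equation}

To see this, let $u$ be a normalized Hermite function of odd order $n$. The function $I(y)=u'^2+(2n+1-y^2)u^2$ has derivative $-2yu^2$. Hence $I\le\int|y|u^2\le\sqrt{n+1/2}$. For $|y|\le1$ we also have $I\ge\sqrt{2n}\,|(u^2)'|$. Since $u(0)=0$, it follows that $u^2\le|y|$ there. Uniformly in $n$, therefore,
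\[
\int(1+|y|/\sqrt h)^{-4}u^2\,dy\le Ch .
\]

For each pair, expand an antisymmetric $f$ in Hermite functions of $y=x_{ij}/\sqrt{2h}$. Only odd orders occur, and cross terms vanish on integration over a period. Summing over pairs gives $\int_0^{2\pi}\|\ell e^{-itH_0}f\|^2dt\le Ch\|f\|^2$. Duhamel's formula, Minkowski's inequality and Eq.~\eqref{Wbound} then give Eq.~\eqref{smooth}.

\section{Proof of Lemma~\ref{avg}}\label{app:avg}

Write $a=a_k$ and $A=A_k$, so that $(X+ik)a=0$. All operators are taken between antisymmetric functions. Each estimate uses finitely many derivatives of $a$, so its constant is polynomial in $k$. For $f\in C_c^\infty(\cU)$, Lemma~\ref{confine} and Eq.~\eqref{V1} give
\begin{equation}\label{small}
\|\Op(f)Q\|\le C\delta\ \text{ if }f=O(\dist(z,\Gamma)),\qquad\|Q\Op(f)Q\|\le C\delta^2\ \text{ if }f=O(\dist(z,\Gamma)^2).
\end{equation}
We treat the terms of Eq.~\eqref{comm} in turn.

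\textit{Pairs in the same cloud.} Here $\beta_{ij}$ Poisson commutes with $Z$, so $g=\{\beta_{ij},a\}$ vanishes near $\Gamma$. Choose a real $f\in C_c^\infty(\cU)$ that vanishes near $\Gamma$ and equals one on the support of $g$. By Eq.~\eqref{cross},
\[
\sgn(x_{ij})\Op(g)=\Op(f)\sgn(x_{ij})\Op(g)+\mathcal N .
\]
Between two factors $Q$, the first term is $O(\delta^2)$ by Eq.~\eqref{small}.

\textit{Pairs in different clouds.} Abbreviate $x=x_{ij}$, $p=p_{ij}$, $\beta=\beta_{ij}$ and $r=|z_i-z_j|$. Then $r$ is bounded away from zero on the support of $a$. Let $\gamma$ be smooth and equal to $\pm1$ near $\pm1$, and set
\[
S_1=\arctan(p/\kappa)-\gamma(p/r)\arctan(r/\kappa).
\]
The function $S_1$ and its gradient vanish at $x=0$, and $XS_1=\beta$ near $x=0$. Thus $\sgn(x)(\beta-XS_1)$ is smooth for $r>0$. Its angular mean is $G(r)$, because $S_1$ vanishes at the ends of each half circle. It therefore equals $G+XS_2$ for a smooth function $S_2$.

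Take the bracket with $a$ and use $\{XS,a\}=(X+ik)\{S,a\}$:
\begin{equation}\label{homol}
\sgn(x)\big[\{\beta,a\}-(X+ik)\{S_1,a\}\big]=\{G,a\}+(X+ik)\{S_2,a\}.
\end{equation}
The square bracket vanishes near $x=0$, so $\sgn(x)$ can be moved inside its quantization with an error $O(h)$. Also $\{S_1,a\}=xe$ with $e\in C_c^\infty$. Define
\[
Y_{ij}=|x|\Op(e)+\Op(\{S_2,a\}).
\]

Antisymmetric functions and functions in the range of $x\Op(e)$ both vanish at $x=0$. Green's formula therefore produces no boundary term, and $[H_0,|x|\Op(e)]=\sgn(x)[H_0,x\Op(e)]$ as a form. Quantizing Eq.~\eqref{homol} gives
\[
\sgn(x)\Op(\{\beta,a\})-i[H_0,Y_{ij}]-ikY_{ij}=\Op(\{G,a\})+O(h).
\]

Moreover $[W,Y_{ij}]=O(h)$. Indeed $hR=O(h)$, and the Leibniz rule reduces $[w,Y_{ij}]$ to commutators of the types $[K,|x|]$, $[|x|,\Op(e)]$ and $[K,\Op(e)]$. Each is $O(h)$, and the polynomial prefactors are absorbed by the compactly supported symbols.

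\textit{The averaged equation.} Put $\tilde A=A-h\sum Y_{ij}$, summed over pairs in different clouds. We have shown that
\[
Q\big(i[H,\tilde A]+ik\tilde A\big)Q=hQ\Op(\{F_{\rm out},a\})Q+O(h\delta^2)+hQ\mathcal NQ .
\]
The Hamiltonian $N_1N_2G(|Z|)$ generates the flow $\dot Z=-i\nu(|Z|)Z$. The remainder of $F_{\rm out}$ in Eq.~\eqref{Fsplit} and its $Z$ derivatives are $O(|\xi|^2)$. Using Eq.~\eqref{jacobi} to express $|Z|-1$ through $\cE$, we find
\[
\{F_{\rm out},a\}=-ik\Big[\nu(1)+\frac{\nu'(1)}\mu(\cE-E_0)\Big]a+O(\dist(z,\Gamma)^2).
\]
By Eq.~\eqref{Wbound}, $Q\Op((\cE-E_0)a)=(hH-E_0)QA+O(h)$. Together with Eq.~\eqref{small}, this gives
\begin{equation}\label{gen}
Q\big(i[H,\tilde A]+ik\hat\Omega\tilde A\big)Q=O(h\delta^2)+hQ\mathcal NQ .
\end{equation}

Now differentiate $\langle f,e^{ik\hat\Omega t}e^{itH}\tilde Ae^{-itH}g\rangle$ for unit vectors $f,g$ in the range of $Q$. By Eq.~\eqref{gen}, the derivative is bounded by
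\[
Ch\delta^2+Ch\,\|\ell e^{-it(H+k\hat\Omega)}f\|\,\|\ell e^{-itH}g\| .
\]
Up to an additive constant, $H+k\hat\Omega=(1+\alpha)H$ with $\alpha=kh^2\nu'(1)/\mu$. If $|\alpha|>1/2$, the lemma is trivial once $C_k\ge C|k|$. Otherwise Eq.~\eqref{smooth} applies to both factors, and the second term integrates to at most $Ch^2(1+t)$. Since $\tilde A-A=O(h)$ and $h\le\delta^2$, the lemma follows. \qed

\section{Properties of the initial state}\label{app:init}

In this appendix we use the unscaled oscillator units.

\textit{The last equality in Eq.~\eqref{harm}.} Write $k\hat\Omega t=k\Omega t+s(H-v^2E_0)$, where $s=kh^2\nu'(1)t/\mu$. Then $|s|\le C|k|\varepsilon$ and $sv\,q\cdot y=k\Omega'\eta t$. It suffices to show that
\begin{equation}\label{return}
\langle\varphi_0,e^{-is(H-v^2E_0)}\varphi_0\rangle=\int|\Phi(y)|^2e^{-isv\,q\cdot y}\,dy+O(|s|+v^{-1}).
\end{equation}
This is trivial unless $|s|$ is small. By Duhamel's formula and Eq.~\eqref{Wbound}, replacing $H$ by $H_0$ costs $O(|s|)$.

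Let $\mathcal D(z)$ be the phase-space displacement operator. Then $f_0=\mathcal D(vq)\Phi$ and $e^{-isH_0}f_0=\mathcal D(vqe^{-is})\Phi+O(|s|)$. The amplitude is a signed sum of overlaps of this vector with $\sigma f_0$. The functions $\mathcal A_\sigma(z)=\langle\sigma\Phi,\mathcal D(z)\Phi\rangle$ are Schwartz functions, so terms with $\sigma q\ne q$ are $O(v^{-1})$. For $\sigma q=q$ the term is
\[
e^{iv^2E_0(s-\sin s)}\mathcal A_\sigma\big(vq(e^{-is}-1)\big)=\mathcal A_\sigma(-isvq)+O\Big(\frac{vs^2+v^2|s|^3}{(1+v|s|)^3}\Big).
\]
The error is $O(v^{-1})$. Finally, $\mathcal D(-isvq)$ is multiplication by $e^{-isv\,q\cdot y}$. For $\sigma\ne\mathrm{id}$ the supports of $\sigma\Phi$ and $\Phi$ are disjoint, so only the identity contributes. This proves Eq.~\eqref{return}.

\textit{The double well.} Let $N$ be even and $v=2D$. Prepare the positive ground state in the potential $\omega_0^2(x^2-D^2)^2/8D^2$ of Ref.~\onlinecite{PD}, with $\omega_0$ fixed. Regular trial states show that its energy is at most $\omega_0N^2/4+o(1)$.

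Divide $\cC$ into sectors according to the number $n$ of negative coordinates, and center each coordinate on its well. The potential is at least $\omega_0^2(|x|-D)^2/8$, so the second moments and the kinetic energy are bounded. By Rellich's theorem, any subsequence has a further subsequence converging in $L^2$ in each sector. The limits $\Phi_n$ have total norm one, and they vanish on the collision planes because $c\to\infty$.

The potential converges locally to a harmonic well of frequency $\omega_0$. By lower semicontinuity, the limiting energy is at least
\[
\sum_n\|\Phi_n\|^2\,\frac{\omega_0}{2}\big[n^2+(N-n)^2\big].
\]
Comparison with the upper bound leaves only $n=N/2$, and forces $\Phi_{N/2}$ to be the product of two hard-core ground states. Thus Eq.~\eqref{init} holds. The centers of mass of the two clouds are independent Gaussians of variance $1/(N\omega_0)$, so $\eta$ has variance $2/(N\omega_0)$.

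\end{document}
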